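\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\one}{{\bf 1}}

\title{Infinite dynamical exponent at the quantum critical point\\ of two-dimensional overdamped bosons with random mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The large-$N$ theory with Ohmic damping and a random mass is a standard model for quantum phase transitions in disordered metals. Its critical point is predicted to be of infinite-randomness type. We prove that on the square lattice the critical dynamical exponent is infinite, however weak the disorder. More precisely, the smallest relaxation rate in a box of size $L$ is eventually below $\exp(-(\log L)^\kappa)$ for every $\kappa<\frac54$. The reason is that the self-consistent propagator is a sum over self-avoiding paths, whose weights respond at least exponentially to the masses along the path.
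\end{abstract}

\section{Introduction and summary}

In a metal close to a quantum phase transition, the order parameter is damped by the conduction electrons. This adds a term $|\omega|$ to its inverse propagator, and the clean critical point has dynamical exponent $z=2$ \cite{Her,Mil}. Impurities make the distance to the transition vary in space. If the symmetry is continuous, a locally ordered droplet then relaxes at a rate which is exponentially small in its volume \cite{VS}. Hoyos, Kotabage and Vojta \cite{HKV} applied the strong-disorder renormalization group to the large-$N$ limit of this theory. They predicted that any amount of disorder produces an infinite-randomness critical point, as in the random transverse-field Ising model \cite{Fis,MMHF}. The smallest rate $\lambda_L$ in a sample of size $L$ should obey the activated law $\log(1/\lambda_L)\sim L^\psi$, with $\psi\approx 0.48$ in two dimensions \cite{KI}, so that $z=\infty$. This picture is used to interpret the growth of the dynamical exponent observed at the superconductor-metal transition of thin films \cite{Xin,Lew}, and it has entered the theory of strange metals \cite{PLS,KLP}. It is supported by numerical solutions of the large-$N$ equations on chains \cite{DRMS} and on the square lattice \cite{PLS}. The renormalization rules are not controlled at weak disorder, however, and we know of no rigorous result on the question in two dimensions. This paper proves that $z=\infty$ for the two-dimensional large-$N$ model, with no lower bound on the strength of the disorder.

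\vspace{.2cm}

The problem can also be seen as one about random Schr\"odinger operators. The potential is not prescribed here, but solves a nonlinear and nonlocal equation which involves the logarithm of the operator. For a bounded independent potential, the bottom of the spectrum carries a Lifshitz tail. The self-consistency instead keeps the operator positive and pushes many eigenvalues towards zero. On a chain there is a simple heuristic reason: the end-to-end Green function is a product of hopping amplitudes divided by the determinant, and summing the equations over all sites makes the logarithm of the determinant look like a random walk. In the plane there are exponentially many paths, each carries a different minor, and every minor depends on the disorder in the whole sample.

\vspace{.2cm}

To state the results, fix a hopping amplitude $J>0$, an interaction $u>0$ and a frequency cutoff $\Omega$. For a finite set $V\subset\ZM^2$ and bare masses $\alpha=(\alpha_x)$, let $M^V$ be the matrix on $V$ with diagonal entries $r_x$, entries $-J$ between nearest neighbors, and zeros elsewhere. The large-$N$ equations at zero temperature are
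\begin{equation}
\label{eq-SC}
r_x\;=\;\alpha_x+u\int_0^\Omega \big((M^V+\omega)^{-1}\big)_{xx}\,d\omega\;,
\qquad M^V \mbox{ positive definite}\;.
\end{equation}
They have a unique solution (Lemma~\ref{lem-Exist}). The propagator at frequency $\omega$ is $(M^V+|\omega|)^{-1}$, so the eigenvalues of $M^V$ are the relaxation rates. Let $\lambda(V)$ be the smallest one and set $G^V=(M^V)^{-1}$. We write $|x|$ for the maximum norm, $B_L(x)=\{y:|y-x|\leq L\}$, $B_L=B_L(0)$ and $\lambda_L=\lambda(B_L)$.

The masses are $\alpha_x=\delta+\xi_x$, where $\delta$ is the control parameter and the $\xi_x$ are independent and identically distributed in $[0,W]$. We normalize their essential infimum to be $0$ and assume that
\begin{equation}
\label{eq-Assume}
\PM(\xi_0=0)<\tfrac13\;,
\qquad
A\;:=\;\Omega-4J-u\;>\;W+u\,|\log(\Omega/J)|\;.
\end{equation}
The first condition holds for every continuous law, however small $W$ is. The second says that the cutoff is the largest scale. For $\delta\geq -A$, the susceptibility, the critical point and the dynamical exponent are
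$$
\chi=\sup_{V\ni 0}\sum_{x\in V}G^V_{0x}\;,
\qquad
\delta_c=\inf\{\delta:\chi<\infty\mbox{ a.s.}\}\;,
\qquad
z(\delta)=\liminf_{L\to\infty}\frac{\log(1/\lambda_L)}{\log L}\;.
$$
It will be checked that $-A<\delta_c\leq 4J$.

\begin{theo}
\label{theo-Main}
Let $\delta=\delta_c$ and $\kappa<\frac54$. Then almost surely, for all sufficiently large $L$,
$$
\lambda_L\;\leq\;\exp\big(-(\log L)^\kappa\big)\;.
$$
In particular, $z(\delta_c)=\infty$. Moreover, $\EM\log(1/\lambda_L)\leq CL$ for all $L\geq 1$.
\end{theo}

The last bound separates the critical point from the ordered regime, where $\log(1/\lambda_L)$ grows like the volume. Theorem~\ref{theo-Main} excludes power-law dynamical scaling, but its rate is far from the predicted one, and we do not prove the activated law. The theory also predicts that $z(\delta)$ diverges as the transition is approached from the disordered side. At least one of these two further predictions is qualitatively correct:

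\begin{theo}
\label{theo-Alt}
At least one of the following statements holds.
\begin{enumerate}
\item[{\rm (i)}] There is $\psi>0$ such that at $\delta_c$, almost surely, $\lambda_L\leq\exp(-L^\psi)$ for all large $L$.
\item[{\rm (ii)}] Almost surely, $z(\delta)\to\infty$ as $\delta\downarrow\delta_c$.
\end{enumerate}
\end{theo}

The proofs start from Cramer's rule. It expresses the Green function as
\begin{equation}
\label{eq-Paths}
G^V_{xy}\;=\;\sum_{\gamma:\,x\to y}w_\gamma\;,
\qquad
w_\gamma\;=\;J^{|\gamma|-1}\,\frac{\det M^V|_{V\setminus\gamma}}{\det M^V}\;,
\end{equation}
where the sum runs over self-avoiding paths in $V$ and $|\gamma|$ is the number of sites. The main new fact is that this expansion is monotone term by term, although $M^V$ readjusts everywhere when one mass is changed. Lowering a mass never decreases $w_\gamma$, and lowering a mass on $\gamma$ increases $\log w_\gamma$ at a rate bounded from below. This is proved in Section~\ref{sec-Det}, by strengthening a theorem of Chen \cite{Che} on Hadamard squares of inverse $M$-matrices.

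\vspace{.2cm}

Section~\ref{sec-Prob} contains the probabilistic part. A multiscale analysis in the spirit of \cite{CK} shows that, at $\delta_c$, a box is crossed with total weight of order one with at least polynomially small probability. We then lower the masses slightly in a region which contains many sites of the crossing paths. Such changes of measure are used for fluctuation bounds in planar first-passage percolation \cite{Cha,BC}. Two dimensions are borderline for them, because a path of length $L$ is compared with the square root of the area $L^2$. The missing factor comes from a dichotomy related to the straight runs of Aizenman and Burchard \cite{AB}: either a path is much longer than its diameter, or it passes through a sequence of thin tubes. Section~\ref{sec-Proofs} deduces the two theorems, and Section~\ref{sec-Comments} discusses what remains open.

\section{Self-consistent hopping matrices}
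\label{sec-Det}

In this section the masses $\alpha_x\geq -A$ are fixed, and constants depend only on $J$, $u$ and $\Omega$. Inequalities between matrices or vectors are meant entrywise, $\circ$ is the entrywise product, and $\one$ is the constant vector. A symmetric positive definite matrix with non-positive off-diagonal entries is called a Stieltjes matrix. Its inverse is non-negative.

\subsection{First consequences of the equations}

When $V$ is fixed, we drop it from the notation and set
$$
G(\omega)=(M+\omega)^{-1}\;,\qquad
\phi_x=\int_0^\Omega G_{xx}(\omega)\,d\omega\;,\qquad
\Pi=\int_0^\Omega G(\omega)\circ G(\omega)\,d\omega\;.
$$
The matrix $\Pi$ is positive definite by the Schur product theorem. For $S\subset V$, let $G^{[S]}(\omega)$ be the inverse of the restriction of $M+\omega$ to $V\setminus S$, extended by zero. The quantities $\phi^{[S]}$ and $\Pi^{[S]}$ are built from it in the same way. The equations \eqref{eq-SC} are not solved again on $V\setminus S$ here.

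\begin{lemma}
\label{lem-Exist}
The equations \eqref{eq-SC} have a unique solution. It is smooth in $\alpha$, with $\partial r/\partial\alpha=(1+u\Pi)^{-1}$, and it satisfies
\begin{equation}
\label{eq-Apriori}
u\phi_x\leq\Omega\;,\qquad \alpha_x\leq r_x\leq\alpha_x+\Omega\;.
\end{equation}
If $f$ is an eigenvector for $\lambda(V)$, then
\begin{equation}
\label{eq-GapApriori}
\log\|G^V\|\;\leq\;C\,\|f\|_2^2\,/\,\|f\|_\infty^2\;\leq\;C\,|V|\;.
\end{equation}
\end{lemma}

\begin{proof}
The solutions are the interior critical points of
$$
r\;\mapsto\;\sum_x\frac{(r_x-\alpha_x)^2}{2u}-\int_0^\Omega\log\det(M+\omega)\,d\omega\;.
$$
This function is continuous, strictly convex and coercive on the closed convex set where $M$ is positive semidefinite. At a singular $M$ its derivative in the direction $\one$ is $-\infty$, so the minimum is interior. Since $\partial\phi/\partial r=-\Pi$, the implicit function theorem gives the derivative.

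Let $x$ maximize $\phi$. Integrating $((M+\omega)G(\omega))_{xx}=1$ and using $2G_{xy}(\omega)\leq G_{xx}(\omega)+G_{yy}(\omega)$ gives $(r_x-4J)\phi_x\leq\Omega$. If $u\phi_x>\Omega$, then $r_x-4J>-A+\Omega-4J=u$, which is a contradiction. This proves \eqref{eq-Apriori}. The spectral theorem gives $f_y^2\log(1+\Omega/\lambda(V))\leq\phi_y\|f\|_2^2$ for every $y$, and \eqref{eq-GapApriori} follows.
\end{proof}

\subsection{Hadamard squares of Green functions}

The first claim of the next lemma was conjectured by Neumann and proved by Chen \cite{Che}, also for non-symmetric matrices; see \cite{DMS} for other powers. The second claim is the one that controls the minors in \eqref{eq-Paths}. A single argument gives both.

\begin{lemma}
\label{lem-Hadamard}
Let $K$ be a Stieltjes matrix, $U=K^{-1}$, and let $U^{[S]}$ be the inverse of the restriction of $K$ to the complement of $S$, extended by zero. Set $P=U\circ U$ and $P^{[S]}=U^{[S]}\circ U^{[S]}$. Then $P^{-1}$ is a Stieltjes matrix and
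$$
P^{-1}\big(P-P^{[S]}\big)\;\geq\;{\rm diag}\big(1-U^{[S]}_{pp}/U_{pp}\big)\;.
$$
\end{lemma}

\begin{proof}
Denote columns by $U_q$. For every set $S$ and every index $q$,
\begin{equation}
\label{eq-Sweep}
U_q=U^{[S]}_q+U\nu\qquad\mbox{with }\nu\geq 0\mbox{ supported in }S\;.
\end{equation}
Indeed, $\nu=e_q-KU^{[S]}_q$ vanishes off $S$, and it is non-negative on $S$ by the sign pattern of $K$. In particular, $0\leq U^{[S]}\leq U$.

Fix an index $p$. Let $c$ minimize $\langle c,Pc\rangle-2\langle c,P_p\rangle$ among all $c\geq0$ with $c_p=0$, and let $\Sigma$ be its support. Consider the seminorm $\|f\|_c=(\sum_s c_sf_s^2)^{1/2}$, for which $\|U_q\|_c^2=(Pc)_q$. Minimality gives $\|U_q\|_c\geq U_{pq}$ for $q\neq p$, with equality for $q\in\Sigma$. Now take any $q$ and apply \eqref{eq-Sweep} with the set $\Sigma$. The seminorm only sees values on $\Sigma$, so
$$
\|U_q\|_c\;=\;\|U\nu\|_c\;\leq\;\sum_{s\in\Sigma}\nu_s\|U_s\|_c\;=\;(U\nu)_p\;\leq\;U_{pq}\;.
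$$
Hence $\|U_q\|_c=U_{pq}$ for all $q\neq p$, and $\|U\nu\|_c\leq(U\nu)_p$ for all $\nu\geq0$. Put $a=U_{pp}$ and $b=\|U_p\|_c\leq a$. We have shown that $P(e_p-c)=(a^2-b^2)e_p$. As $P$ is invertible, $b<a$, and the $p$-th row of $P^{-1}$ is $(e_p-c)/(a^2-b^2)$. This proves the first claim, and it gives
$$
\big(P^{-1}P^{[S]}\big)_{pq}\;=\;\frac{(U^{[S]}_{pq})^2-\|U^{[S]}_q\|_c^2}{a^2-b^2}\;.
$$
By \eqref{eq-Sweep} and the triangle inequality,
$$
\|U_q^{[S]}\|_c\;\geq\;\|U_q\|_c-(U\nu)_p\;=\;\|U_q\|_c-U_{pq}+U^{[S]}_{pq}\;.
$$
For $q\neq p$ the right side equals $U^{[S]}_{pq}$, so these entries of $P^{-1}P^{[S]}$ are non-positive. For $q=p$, set $v=a-U^{[S]}_{pp}\in[0,a]$, so that $\|U^{[S]}_p\|_c\geq(b-v)_+$. It remains to check that
$$
(a-v)^2-(b-v)_+^2\;\leq\;(1-v/a)(a^2-b^2)\;.
$$
If $b\geq v$, this reads $(a-b)(a+b-2v)\leq(a-b)(a+b-v-bv/a)$, which is true. If $b<v$, the right side is at least $(1-v/a)(a^2-v^2)\geq(a-v)^2$.
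\end{proof}

The Ohmic term $|\omega|$ is the symbol of a Markov generator in imaginary time. The lemma therefore passes to the frequency integrals.

\begin{lemma}
\label{lem-Frequency}
The matrix $\Pi^{-1}$ is a Stieltjes matrix, and for all $S\subset V$ and $x\in V$,
$$
\big(\Pi^{-1}(\Pi-\Pi^{[S]})\one\big)_x\;\geq\;1-\phi_x^{[S]}/\phi_x\;.
$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the shift on the cyclic group $\ZM_T$ and set
$$
Q\;=\;\frac\Omega2-\frac{2\Omega}{\pi^2}\sum_{m\geq1\ {\rm odd}}\frac{\sigma^m+\sigma^{-m}}{m^2}\;.
$$
By the Fourier series of $|\theta|$, its eigenvalues are $\omega_k=2\Omega|k|/T$ with $-T/2<k\leq T/2$. Thus $K=M\otimes1+1\otimes Q$ is a Stieltjes matrix on $V\times\ZM_T$. Apply Lemma~\ref{lem-Hadamard} to $K$ and $S\times\ZM_T$. All matrices commute with $\sigma$. By Parseval's identity, $P$ acts on time-independent vectors as $\Pi_T=T^{-1}\sum_kG(\omega_k)\circ G(\omega_k)$, and the diagonal entries of $U$ are $T^{-1}\sum_kG_{xx}(\omega_k)$. The same formulas hold with the superscript $[S]$. The entries of $\Pi_T^{-1}$ are those of $P^{-1}$ summed over one time variable, so both claims hold with Riemann sums in place of integrals. Let $T\to\infty$.
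\end{proof}

\subsection{Control of the path weights}

For $S\subset V$, define
$$
\Delta^V(S)\;=\;\frac{\det M^V|_{V\setminus S}}{\det M^V}\;\prod_{x\in S}(\alpha_x+2\Omega)\;.
$$
By Jacobi's identity, the quotient is the principal minor of $G^V$ on $S$. In this notation,
\begin{equation}
\label{eq-Weight}
w_\gamma\;=\;\frac1J\;\Delta^V(\gamma)\,\prod_{x\in\gamma}\frac{J}{\alpha_x+2\Omega}\;.
\end{equation}

\begin{proposi}
\label{prop-Mono}
\begin{enumerate}
\item[{\rm (i)}] $\Delta^V(S)$ is non-increasing in every $\alpha_x$ and non-decreasing in $S$.
\item[{\rm (ii)}] If $V_1,\ldots,V_k\subset V$ are disjoint and no two of them are joined by an edge, then $\Delta^V(S)\geq\prod_i\Delta^{V_i}(S\cap V_i)$.
\item[{\rm (iii)}] If $x\in V'\subset V$, then $M^{V'}_{xx}\leq M^V_{xx}$.
\end{enumerate}
\end{proposi}

In view of \eqref{eq-Weight}, lowering $\alpha_x$ to $\alpha'_x$ multiplies $w_\gamma$ by at least $(\alpha_x+2\Omega)/(\alpha_x'+2\Omega)$ if $x\in\gamma$, and by at least $1$ otherwise. It also follows that $G^V$ increases with $V$ and decreases with $\alpha$. As $G^V\geq0$, the same is true of $\|G^V\|=1/\lambda(V)$.

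\begin{proof}
By Lemma~\ref{lem-Frequency}, the matrix $Y=(\Pi^{-1}+u)^{-1}$ is non-negative, and
\begin{equation}
\label{eq-Response}
\partial r/\partial\alpha\;=\;(1+u\Pi)^{-1}\;=\;Y\Pi^{-1}\;=\;1-uY\;.
\end{equation}
Set $F_x(\omega)=G_{xx}(\omega)-G^{[S]}_{xx}(\omega)\geq0$. Since $-F_x'(\omega)=\sum_y(G_{xy}(\omega)^2-G^{[S]}_{xy}(\omega)^2)$, the function $F_x$ is non-increasing and $F(0)=F(\Omega)+(\Pi-\Pi^{[S]})\one$. The derivative of $\log\det M-\log\det M|_{V\setminus S}$ with respect to $r_x$ is $F_x(0)$. By \eqref{eq-Response}, its gradient with respect to $\alpha$ is
$$
(1+u\Pi)^{-1}F(0)\;=\;F(\Omega)+Y\Big[\Pi^{-1}(\Pi-\Pi^{[S]})\one-uF(\Omega)\Big]\;.
$$
The bracket is non-negative by Lemma~\ref{lem-Frequency}, because $\phi_x-\phi^{[S]}_x\geq\Omega F_x(\Omega)$ and $u\phi_x\leq\Omega$. The gradient is thus at least $F(\Omega)\geq0$. For $x\in S$ one has $F_x(\Omega)=G_{xx}(\Omega)\geq(r_x+\Omega)^{-1}\geq(\alpha_x+2\Omega)^{-1}$. This proves the monotonicity in $\alpha$. Adding a site $x$ to $S$ multiplies $\Delta^V(S)$ by $G^{[S]}_{xx}(0)(\alpha_x+2\Omega)$, which is at least $1$ since $G^{[S]}_{xx}(0)\geq1/r_x$. So (i) holds.

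Next let $\alpha_y\uparrow\infty$ for one site $y$. Then $r_y/\alpha_y\to1$ by \eqref{eq-Apriori}. The other $r_x$ decrease by \eqref{eq-Response} and are bounded below, so they converge. By \eqref{eq-GapApriori}, the limiting matrix on $V\setminus\{y\}$ is positive definite. It solves \eqref{eq-SC} and hence equals $M^{V\setminus\{y\}}$. Consequently $\Delta^V(S)$ decreases to $\Delta^{V\setminus\{y\}}(S\setminus\{y\})$. Removing sites one at a time gives (iii). It also gives (ii), because the solution on $V_1\cup\dots\cup V_k$ is a direct sum.
\end{proof}

\subsection{Screening and the smallest eigenvalue}

Let $x\in V'\subset V$, and let $f\geq0$ be a vector on $V$ with $M^Vf\geq0$, extended by zero. By Proposition~\ref{prop-Mono}(iii) and the resolvent identity, the inverse of $M^V|_{V'}$ is at most $G^{V'}$. This yields an inequality of Simon-Lieb type \cite{Sim,Lie},
\begin{equation}
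\label{eq-SL}
f_x\;\leq\;\sum_{y\in V'}G^{V'}_{xy}\,(M^Vf)_y\;+\;J\sum_{a\in V',\ b\notin V',\ a\sim b}G^{V'}_{xa}\,f_b\;,
\end{equation}
where $a\sim b$ denotes nearest neighbors. Define the exit weight
$$
\Theta_\ell(x)\;=\;J\sum_{a\in B_\ell(x),\ b\notin B_\ell(x),\ a\sim b}G^{B_\ell(x)}_{xa}\;,
$$
and call $x$ $\ell$-good if $\Theta_\ell(x)<\frac12$ and $\ell$-bad otherwise. This depends only on the masses in $B_\ell(x)$. Taking $V'=B_\ell(x)\cap V$ in \eqref{eq-SL}, and using monotonicity in the volume and \eqref{eq-GapApriori}, one gets
\begin{equation}
\label{eq-SLbox}
f_x\;\leq\;e^{C_1\ell^2}\max_{B_\ell(x)\cap V}M^Vf\;+\;\Theta_\ell(x)\max_{|b-x|=\ell+1}f_b\;.
\end{equation}

\begin{lemma}
\label{lem-Step}
Let $\ell$ be sufficiently large and $L=\ell^4$. If $B_L$ does not contain six $\ell$-bad sites with mutual distances larger than $2\ell$, then $0$ is $L$-good.
\end{lemma}

\begin{proof}
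The set ${\cal B}$ of bad sites in $V=B_L$ is covered by five boxes of radius $2\ell$. We first show that $\|G^V\|\leq e^{C\ell^2}$. Let $f\geq0$ be an eigenvector for $\lambda_L$ with $\|f\|_\infty=1$, and put $\beta=\lambda_Le^{C_1\ell^2}$. Iterating \eqref{eq-SLbox} at good sites gives
$$
f_x\;\leq\;2\beta+2^{-\lfloor{\rm dist}(x,{\cal B})/(\ell+1)\rfloor}\;,
\qquad\mbox{so that}\qquad
\|f\|_2^2\;\leq\;8\beta^2|V|+C\ell^2\;.
$$
If $\beta^2|V|\geq1$, the claim is immediate. Otherwise it follows from \eqref{eq-GapApriori}.

Each of the five boxes meets at most one of the six annuli $\{x:||x|-\rho|\leq L/20\}$ with $\rho=\lfloor jL/7\rfloor$, $j=1,\ldots,6$. Fix $\rho$ such that the annulus contains only good sites. Let $|a|=L$ and let $f$ be the column of $G^V$ at $a$. Then $f\leq\|G^V\|$, and $M^Vf$ vanishes off $a$. Iterating \eqref{eq-SLbox} inside the annulus shows that $f_b\leq2^{-c\ell^3}\|G^V\|$ for $|b|=\rho+1$. One more application, to the box $B_\rho$, gives $G^V_{0a}\leq CL\,2^{-c\ell^3}\|G^V\|^2$. Hence $\Theta_L(0)\leq CL^2\,2^{-c\ell^3}e^{C\ell^2}<\frac12$.
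\end{proof}

\section{Probabilistic estimates for the random mass model}
\label{sec-Prob}

From now on $\alpha_x=\delta+\xi_x$, and constants may also depend on the law of $\xi_0$.

\subsection{Position of the critical point}
\label{sec-Position}

If $\delta>4J$, then $r_x\geq\delta$ and $\chi\leq(\delta-4J)^{-1}$. Thus $\delta_c\leq4J$. For a lower bound, Jensen's inequality in an eigenbasis of $G|_S$ gives $\log\det G|_S\geq\sum_{x\in S}(\log G)_{xx}$. Since $r_x>0$ and $u\leq\Omega$,
$$
(\log G)_{xx}\;=\;\phi_x-(\log(M+\Omega))_{xx}\;\geq\;\frac{r_x-\alpha_x}{u}-\log(r_x+\Omega)\;\geq\;-\frac{\alpha_x}{u}-\log\Omega\;.
$$
Therefore
\begin{equation}
\label{eq-Ordered}
w_\gamma\;\geq\;\frac1J\prod_{x\in\gamma}\frac{J}{\Omega}\,e^{-\alpha_x/u}\;.
\end{equation}
If $\delta\leq-W-u\log(\Omega/J)$, all factors are at least $1$ and $\chi=\infty$. By monotonicity and \eqref{eq-Assume}, it follows that $\delta_c>-A$, and that $\chi<\infty$ almost surely for every $\delta>\delta_c$.

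\subsection{Exit weights at criticality}

\begin{proposi}
\label{prop-Critical}
At $\delta=\delta_c$, one has $\PM(\Theta_L(0)\geq\frac12)\geq L^{-32}$ for all large $L$.
\end{proposi}

\begin{proof}
Suppose that the opposite strict inequality holds for some $L_0$, taken large enough for Lemma~\ref{lem-Step}. The probability is upper semicontinuous in $\delta$, so the inequality also holds for some $\delta\in(-A,\delta_c)$. We show that $\chi<\infty$ almost surely at this $\delta$, which is a contradiction.

Let $L_{k+1}=L_k^4$, and let $p_k$ be the probability that $0$ is $L_k$-bad. Lemma~\ref{lem-Step} and independence give $p_{k+1}\leq(9L_k^8p_k)^6$, so $p_k\leq L_k^{-32}$ by induction. By the Borel-Cantelli lemma, there is almost surely a $k_0$ such that all sites with $|x|\leq L_{k+1}^3$ are $L_k$-good whenever $k\geq k_0$. For a finite $V$, put $f=G^V\one$ and let $m_k$ be the maximum of $f$ over $|x|\leq L_k^3$. For large $k$, one can iterate \eqref{eq-SLbox} at least $L_k^{10}$ times before leaving $B_{L_{k+1}^3}$. Thus
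$$
m_k\;\leq\;2e^{C_1L_k^2}+2^{-L_k^{10}}\,m_{k+1}\;.
$$
Since $L_{k+1}^2=L_k^8$ and $f$ is bounded, iterating in $k$ bounds $f_0$ by a convergent series that does not depend on $V$.
\end{proof}

\subsection{Long paths and thin tubes}

Lowering all masses in a region $R$ by $|R|^{-1/2}$ changes their law by a bounded amount. One therefore wants regions in which a path has many more than $|R|^{1/2}$ sites. The region has to depend on the path, but it can be drawn from a short list.

\begin{lemma}
\label{lem-Tubes}
Let $0<s<1$, let $L$ be large and $n=\lfloor(\log L)^s\rfloor$. There is a family ${\cal F}$ of at most $L^5$ subsets of $B_L$ with the following property. For every self-avoiding path $\gamma$ in $B_L$ from $0$ to a site with $|x|=L$, some $R\in{\cal F}$ contains disjoint subpaths of $\gamma$ which have at least $L^{1/3}$ sites each and at least $c\,n^{3/4}|R|^{1/2}$ sites in total.
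\end{lemma}

\begin{proof}
Call the Euclidean distance between the endpoints of a subpath its span. For $0<D\leq L$, let $\rho(D)\geq1$ be the minimal ratio of the number of steps to the span, over subpaths of span at least $D$. Any subpath of span $t$ has at least $\rho(D)(t-D)$ steps.

Suppose first that $\rho(D)\geq(1+\frac1n)\rho(D/n^2)$ for all $D\in[\sqrt L,L]$. Then
$$
|\gamma|\;\geq\;L\,(1+\tfrac1n)^{\log L/(4\log n)}\;\geq\;nL\;,
$$
and $R=B_L$ has the required property.

Otherwise, fix $D$ for which the inequality fails and put $\rho'=\rho(D/n^2)$. There is a subpath from a site $v$ to a site $v'$, of span $d\geq D$, with fewer than $(1+\frac1n)\rho'd$ steps. Set $h=d/n$ and $\tau=6h/\sqrt n$, and note that $1\leq D/n^2\leq h/n$. Use orthonormal coordinates $(a,b)$ in which $v=(0,0)$ and $v'=(d,0)$. For $j=0,\ldots,n$, let $v_j$ be the first site of the subpath with $a\geq jh$, and let $\gamma_j$ be the piece from $v_{j-1}$ to $v_j$. Denote coordinates relative to $v_{j-1}$ by $(a',b')$. Then $a'<h+1$ on $\gamma_j$ and $a'>h-1$ at $v_j$. In particular, $\gamma_j$ has at least $\rho'h(1-\frac2n)$ steps.

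Call $\gamma_j$ straight if $a'\geq-h$ and $|b'|\leq\tau$ at all its sites. If it is not straight, it has a site with
$$
\sqrt{a'^2+b'^2}-a'\;\geq\;\min\Big\{2h\,,\ \sqrt{(h+1)^2+\tau^2}-(h+1)\Big\}\;\geq\;\frac{12h}{n}\;.
$$
Splitting $\gamma_j$ at this site gives two subpaths whose spans add up to at least $h-1+12h/n$. So $\gamma_j$ has at least $\rho'h(1+\frac9n)$ steps. Comparing with the total number of steps shows that more than half of the pieces are straight. The same comparison shows that $|b|\leq2d$ at every $v_j$.

Let $m_j\tau$ be a multiple of $\tau$ closest to the $b$-coordinate of $v_{j-1}$. There are at most $n^2$ possible values of $m_j$. Let $R$ consist of the sites of $B_L$ in the rectangles
$$
|a-(j-1)h|\leq2h\;,\qquad|b-m_j\tau|\leq2\tau\;,\qquad j=1,\ldots,n\;.
$$
Then $|R|\leq Cnh\tau\leq C'd^2n^{-3/2}$, and $R$ contains all straight pieces. Without their last sites, these pieces are disjoint. Each has at least $h-1\geq L^{1/3}$ sites, and together they have at least $d/3$. Finally, $R$ is determined by $v$, $v'$ and the $m_j$, which leaves at most $(2L+1)^4n^{2n}<L^5$ possibilities.
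\end{proof}

\subsection{Lowering the masses}

The next statement turns a polynomially likely lower bound on the Green function into a much larger one. The logarithm of the gain exceeds the logarithm of the cost by a diverging factor. The resampling in the proof is of the kind used in \cite{BC}. The first coordinate of a site $x$ is denoted by $x_1$.

\begin{proposi}
\label{prop-Gain}
Let $\delta=\delta_c$ and $\kappa<\frac54$, let $L$ be large and $1\leq m\leq L$. Let $V\subset B_{L^3}$ and $x,y\in V$ with $y_1-x_1\geq4mL$. If $\PM(G^V_{xy}\geq t)\geq L^{-70}$ for some $t>0$, then
$$
\PM\Big(G^V_{xy}\geq t\,e^{m(\log L)^\kappa}\Big)\;\geq\;L^{-200m}\;.
$$
\end{proposi}

\begin{proof}
Choose $s<1$ with $\frac12+\frac34s>\max\{\kappa,1\}$, and $\epsilon>0$ with $q=\PM(\xi_0\leq2\epsilon)<\frac13$. Call a site heavy if $\xi>2\epsilon$ there. The probability that fewer than $c_1k$ of $k$ given sites are heavy is at most $\binom{k}{\lfloor c_1k\rfloor}q^{(1-c_1)k}$. At most $3^k$ self-avoiding paths with $k$ sites start at a given site. For small $c_1>0$, the following event ${\cal P}$ therefore has probability at least $1-CL^6e^{-cL^{1/3}}$: on every self-avoiding path in $V$ with at least $L^{1/3}$ sites, a fraction at least $c_1$ of the sites is heavy.

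Let $\gamma$ be a path from $x$ to $y$. For $i=1,\ldots,m$, let $x^i$ be its first site with first coordinate $x_1+(4i-2)L$, and follow $\gamma$ from there until it reaches the boundary of $B_L(x^i)$. These $m$ boxes are disjoint. Lemma~\ref{lem-Tubes} assigns to $\gamma$ regions $R_i\in x^i+{\cal F}$, together with subpaths in them. There are at most $L^{9m}$ possible tuples ${\bf R}=(R_1,\ldots,R_m)$. Let $Z_{\bf R}$ be the part of the sum \eqref{eq-Paths} coming from paths with tuple ${\bf R}$. By the pigeonhole principle, there is a deterministic ${\bf R}$ such that
$$
{\cal E}\;=\;{\cal P}\cap\{Z_{\bf R}\geq tL^{-9m}\}
\qquad\mbox{satisfies}\qquad
\PM({\cal E})\;\geq\;L^{-71-9m}\;.
$$

Put $\eta_i=(\log L/|R_i|)^{1/2}\leq1$. Independently at each site of $R_i$, with probability $\eta_i$, replace $\xi$ by the minimum of $\xi$ and an independent copy. Call the resulting configuration $\tilde\xi\leq\xi$. The minimum of two copies has density at most $2$ with respect to the law of $\xi_0$. Hence the law of $\tilde\xi$ has a density $\varrho$ with respect to that of $\xi$, and
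\begin{equation}
\label{eq-Density}
\EM\,\varrho^2\;\leq\;\prod_{i=1}^m(1+\eta_i^2)^{|R_i|}\;\leq\;L^m\;.
\end{equation}

Condition on a configuration $\xi\in{\cal E}$. For a path $\gamma$ with tuple ${\bf R}$, let $X_\gamma$ count the heavy sites of its chosen subpaths at which $\tilde\xi\leq\epsilon$. This is a sum of independent Bernoulli variables. Because $\PM(\xi_0\leq\epsilon)>0$, its mean is at least
$$
c\sum_{i=1}^m\eta_i\,n^{3/4}|R_i|^{1/2}\;=\;c\,m\,n^{3/4}(\log L)^{1/2}\;=:\;2g\;.
$$
Chebyshev's inequality shows that $X_\gamma<g$ has conditional probability at most $\frac14$. By Markov's inequality, with conditional probability at least $\frac12$, the paths with $X_\gamma\geq g$ carry at least half of $Z_{\bf R}(\xi)$. Proposition~\ref{prop-Mono} gives $w_\gamma(\tilde\xi)\geq e^{cX_\gamma}w_\gamma(\xi)$. Thus, with probability at least $\frac12\PM({\cal E})$,
$$
G^V_{xy}(\tilde\xi)\;\geq\;\tfrac12\,t\,L^{-9m}e^{cg}\;\geq\;t\,e^{m(\log L)^\kappa}\;,
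$$
where the last step uses the choice of $s$. By the Cauchy-Schwarz inequality and \eqref{eq-Density}, the same lower bound holds for $G^V_{xy}(\xi)$ with probability at least $\frac14\PM({\cal E})^2L^{-m}\geq L^{-200m}$.
\end{proof}

\section{Bounds on the smallest eigenvalue via crossing paths}
\label{sec-Proofs}

Both proofs use the following observation. Suppose that $\lambda(V)\leq\mu$ with probability at least $p$, and that $B_{L'}$ contains $k$ disjoint translates of $V$. Independence and monotonicity in the volume give
\begin{equation}
\label{eq-Packing}
\PM(\lambda_{L'}>\mu)\;\leq\;e^{-kp}\;.
\end{equation}
Recall also that $1/\lambda(V)\geq G^V_{xy}$ for all $x,y\in V$.

\begin{proof}[Proof of Theorem~\ref{theo-Intro}]\end{proof}
\vspace{-1.2cm}
\renewcommand{\proofname}{Proof}

\noindent{\bf Proof of Theorem~\ref{theo-Main}.} Let $1<\kappa<\frac54$ and $V=B_{4L}$. By Proposition~\ref{prop-Critical} and the pigeonhole principle, some site $a$ with $|a|=4L$ satisfies $\PM(G^V_{0a}\geq L^{-2})\geq L^{-70}$. By symmetry one may take $a_1=4L$. Proposition~\ref{prop-Gain} with $m=1$ gives
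$$
\PM\big(\lambda_{4L}\leq L^2e^{-(\log L)^\kappa}\big)\;\geq\;L^{-200}\;.
$$
For large $L'$, choose $L=\lfloor (L')^{1/200}\rfloor$. Then $B_{L'}$ contains $L^{300}$ disjoint translates of $B_{4L}$, and the bound \eqref{eq-Packing} is summable in $L'$. Almost surely, therefore, $\log(1/\lambda_{L'})\geq(\log L)^\kappa-2\log L$ for all large $L'$. Since $\kappa<\frac54$ is arbitrary, the first claim follows.

For the second claim, let $\delta_c<\delta\leq4J+1$ and consider the boxes $V_i=B_L(i(2L+2)e_1)$, $i=1,\ldots,k$. Consecutive boxes are separated by one column. Each contains a site $y^i$ with $G^{V_i}_{y^iy^i}\geq(|B_L|\lambda(V_i))^{-1}$. There is a self-avoiding path $\gamma$ from $0$ through all the $y^i$ with at most $CLk$ sites. In any volume containing $\gamma$ and the boxes, \eqref{eq-Weight} and Proposition~\ref{prop-Mono} give $w_\gamma\geq e^{-CLk}\prod_i\Delta^{V_i}(\{y^i\})$. Hence
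$$
\log\chi\;\geq\;\sum_{i=1}^k\log\big(1/\lambda(V_i)\big)-C'Lk\;.
$$
As $\chi<\infty$ almost surely, the law of large numbers forces $\EM\log(1/\lambda_L)\leq C'L$. Now let $\delta\downarrow\delta_c$, using bounded convergence and \eqref{eq-GapApriori}. \hfill$\Box$

\vspace{.3cm}

\noindent{\bf Proof of Theorem~\ref{theo-Alt}.} Let $\delta=\delta_c$ and $\ell=4L^2+1$. Suppose first that $\PM(\lambda_\ell\leq e^{-L})\geq\frac12\ell^{-32}$ for all large $L$. Then \eqref{eq-Packing} with $L=\lfloor(L')^{1/100}\rfloor$ and the Borel-Cantelli lemma give (i) for every $\psi<\frac1{100}$.

Otherwise, Proposition~\ref{prop-Critical} shows that for infinitely many $L$ the event
$$
\Theta_\ell(0)\geq\tfrac12\;,\qquad\|G^{B_\ell}\|\leq e^L
$$
has probability at least $\frac12\ell^{-32}$. On this event, $G^{B_\ell}_{0a}\geq L^{-3}$ for some $a$ with $|a|=\ell$. At the cost of a factor $4$ in probability, one may assume that $a_1=\ell$. Apply \eqref{eq-SL} at the site $a$, with $f$ the column of $G^{B_\ell}$ at $0$ and with $V'$ the half box $H=\{x\in B_\ell:x_1\geq1\}$. This gives $G^H_{ba}\geq e^{-2L}$ for some $b$ with $b_1=1$. By the pigeonhole principle, there are deterministic sites $a,b\in H$ with $a_1=\ell$, $b_1=1$ and $\PM(G^H_{ba}\geq e^{-2L})\geq L^{-70}$. Proposition~\ref{prop-Gain} with $m=L$ and $\kappa=\frac65$ now yields
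$$
\PM\big(G^H_{ba}>e^\Gamma\big)\;>\;e^{-\theta\Gamma}\;,
\qquad
\Gamma=\tfrac12L(\log L)^{6/5}\;,
\qquad
\theta=401\,(\log L)^{-1/5}\;.
$$
Both inequalities are strict, so by continuity this remains true for some $\delta\in(\delta_c,\delta_c+1)$. Fix such $L$ and $\delta$.

Take $k$ copies $H_i=H+(i-1)(a-b+2e_1)$, with corresponding sites $a^i$ and $b^i$. They are separated by single columns, and $a^i+e_1$ is adjacent to both $a^i$ and $b^{i+1}$. Let $V$ be the union of the copies and these connecting sites. Concatenating paths and using \eqref{eq-Weight} and Proposition~\ref{prop-Mono}(ii), one finds
$$
G^V_{b^1a^k}\;\geq\;c^k\prod_{i=1}^kG^{H_i}_{b^ia^i}\;.
$$
For large $L$, it follows that $\lambda(V)\leq e^{-k\Gamma/2}$ with probability at least $e^{-\theta\Gamma k}$. Given a large $L'$, choose $k=\lfloor\log L'/(\theta\Gamma)\rfloor$. This probability is then at least $1/L'$, and $B_{L'}$ contains at least $(L')^{3/2}$ disjoint translates of $V$. By \eqref{eq-Packing} and the Borel-Cantelli lemma, $z(\delta)\geq1/(2\theta)$ almost surely. Since $\theta$ can be made arbitrarily small and $z$ is non-increasing in $\delta$, statement (ii) follows. \hfill$\Box$

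\section{Comments and open questions}
\label{sec-Comments}

Theorem~\ref{theo-Main} places $\log(1/\lambda_L)$ between $(\log L)^\kappa$ and, in expectation, $CL$. The predicted growth $L^{0.48}$ lies in this range. For comparison, if $\delta<-W-u\log(\Omega/J)$, then \eqref{eq-Ordered} for a path filling the box shows that $\log(1/\lambda_L)\geq cL^2$ for large $L$.

\vspace{.2cm}

The exponent $\frac54$ comes from Lemma~\ref{lem-Tubes}, which has to cover all paths, including those that bend only slightly on every scale. The paths that carry the critical weight are presumably much rougher. Suppose one could show that, with polynomially small probability, paths with at least $L^{1+\epsilon}$ sites carry at least a polynomially small part of $\Theta_L(0)\geq\frac12$. The proof of Proposition~\ref{prop-Gain} with $R=B_L$ would then give alternative (i) of Theorem~\ref{theo-Alt}. We have not been able to prove this roughness.

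\vspace{.2cm}

The monotonicity of the path weights holds in every dimension $d$, with $4J$ replaced by $2dJ$. The restriction to the plane enters through Lemma~\ref{lem-Tubes}, so three dimensions need a further idea. Finite $N$ is also outside the scope of the method, because the determinantal expansion \eqref{eq-Paths} is special to the large-$N$ limit.

\end{document}
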